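# Onset of the stripe phase in the Grosse-Wulkenhaar matrix model with the full kinetic term

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the large-$N$ eigenvalue distribution of the two-dimensional Grosse-Wulkenhaar matrix model without approximating its kinetic term. The result holds when the quartic coupling $c_4$ is bounded away from zero, $c_4$ and the mass parameter $c_2$ are $o(N)$, and the curvature coupling $c_r$ tends to zero. The field splits into Gaussian fluctuations and a condensate with no net magnetization. The stripe phase begins at $c_2\sim16Nc_r+\frac32c_4\log(N/c_4)$. Under the Grosse-Wulkenhaar attenuation of the curvature it recedes as $2N/\log^2N$, which proves a scaling previously inferred from simulations and fixes its coefficient. Without curvature, the stripe phase was believed to stay attached to the origin. We show that it recedes as well, but only logarithmically.

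## I. Introduction

Non-planar diagrams of non-commutative field theories turn short-distance divergences into long-distance ones [1]. This UV/IR mixing obstructs renormalization. It also favors a stripe phase, in which the field condenses with a spatially alternating sign [2]. The Grosse-Wulkenhaar (GW) model restores renormalizability by an oscillator potential [3], which can be read as a coupling to the curvature of the truncated Heisenberg algebra [4].

Prekrat [5] proposed that the curvature works by displacing the stripe phase. He simulated the matrix model with ($R$-on) and without ($R$-off) curvature, and used the triple point as a marker for the start of that phase. He concluded that the stripe phase remains at the origin in the $R$-off case, and recedes as $N/\log^2N$ when the curvature is attenuated as in [3]. The latter rate was extrapolated from $N=24$.

Later derivations of the transition line omit the kinetic term. The curvature was treated perturbatively in [6, 7], where the endpoint $c_2=16Nc_r$ was argued for. Prekrat and Tekel [8] then solved the reduced model exactly, finding

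$$
\frac{c_2}{N}=16c_r+\frac{c_4}{4Nc_r}\log\left(1+\sqrt{1-e^{-64Nc_r^2/c_4}}\right).\tag{1}
$$

They point out that this does not locate the boundary in the full model. On related spaces, the kinetic term has been replaced by an invariant Gaussian, following Steinacker's semicircle law for the free field [9], or by multitrace terms [10]. The rigorous studies [11] concern the construction of the renormalized theory.

Here we keep the kinetic term and prove that, at weak coupling, the stripe phase begins at

$$
\boxed{\,c_2^*=16Nc_r+\tfrac32\,c_4\log\frac N{c_4}\,}\tag{2}
$$

up to a factor $1+o(1)$. We also obtain the eigenvalue distribution on both sides of this line.

The proof uses several known ideas: the variational splitting of a field into a Gaussian part and a shift [12], Steinacker's string states [13], multi-soliton projectors [14], and resolvent equations for Gaussian matrices [15]. The mechanism that selects stripes is the non-planar tadpole of [2], which we control non-perturbatively.

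Section II introduces the model and states the result, and Section III derives it. Sections IV and V apply it to the $R$-off and $R$-on cases. Three lemmas about the free field are proved in the appendices.

## II. Matrix model

Let $A|n\rangle=\sqrt n\,|n-1\rangle$ for $0\le n<N$, and put $X=(A+A^\dagger)/\sqrt2$, $Y=i(A^\dagger-A)/\sqrt2$. The field $\Phi$ is a hermitian $N\times N$ matrix with weight $e^{-S_N}$, where [5]

$$
S_N=\operatorname{Tr}\left(\Phi\mathcal K\Phi-c_rR\Phi^2-c_2\Phi^2+c_4\Phi^4\right),\tag{3}
$$

$$
\mathcal K\Phi=[X,[X,\Phi]]+[Y,[Y,\Phi]],\qquad R=\tfrac{15}2-16N\hat u,\qquad \hat u=\frac{X^2+Y^2}{2N}.
$$

The diagonal matrix $\hat u$ is the rescaled squared radius. Its eigenvalues lie in $[0,1]$ and become uniformly distributed.

We write $\operatorname{tr}=N^{-1}\operatorname{Tr}$ and $\|B\|_q=(\mathbb E\operatorname{tr}|B|^q)^{1/q}$, and $\|B\|$ is the operator norm. A sequence of matrices $F$ is *slow* if, as $N\to\infty$, fixed polynomials in $X/\sqrt N$ and $Y/\sqrt N$ approximate it arbitrarily well in operator norm. These are the macroscopic test functions. They include $f(\hat u)$ for continuous $f$.

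The couplings are non-negative and may depend on $N$, subject to

$$
\liminf c_4>0,\qquad c_2/N\to0,\qquad c_4/N\to0,\qquad c_r\to0.\tag{4}
$$

This window contains both limits compared in [5]: $c_r=0$ and $c_r\propto1/\log^2N$, at fixed $c_4$. Define

$$
L=\log\frac N{c_4},\qquad D=c_2+16Nc_r+c_4L,\qquad s^2=\frac D{c_4},\qquad \sigma^2=\frac14\log\frac ND.\tag{5}
$$

Here $s$ is the scale of the condensate and $\sigma$ that of the fluctuations. We have $D,\sigma\to\infty$, $D=o(N)$, $\sigma\le s$ and $s^2=O(D)$. After passing to a subsequence,

$$
c_2/D\to a,\qquad 16Nc_r/D\to b,\qquad c_4L/D\to4\tau,\tag{6}
$$

with $a+b+4\tau=1$. Since $c_4L-4c_4\sigma^2=c_4\log(D/c_4)=o(D)$, also $\sigma^2/s^2\to\tau$.

Let $\rho_{v,\tau}$ be the free convolution of $\frac12(\delta_v+\delta_{-v})$ with the semicircle law of variance $\tau$. Its Stieltjes transform $g(z)=\int d\rho_{v,\tau}(x)/(z-x)$ obeys

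$$
g=\frac{w}{w^2-v^2},\qquad w=z-\tau g.\tag{7}
$$

For $\tau>0$, the support is one interval if $v^2\le\tau$, and two intervals separated from zero if $v^2>\tau$. The edges are continuous in $v$, and the density at zero is $\sqrt{(\tau-v^2)_+}/(\pi\tau)$ [16].

**Theorem.** *Assume (4) and (6), and define $v(u)\ge0$ by*

$$
v(u)^2=\tfrac12\,(a-bu-4\tau)_+.\tag{8}
$$

*The following limits hold in probability.*

*(i) For continuous $f$ and bounded continuous $\psi$,*

$$
\operatorname{tr}f(\hat u)\,\psi(\Phi/s)\to\int_0^1du\,f(u)\int\psi\,d\rho_{v(u),\tau}.
$$

*(ii) For every slow $F$, $\operatorname{tr}F\Phi/s\to0$.*

*(iii) Let $\tau=0$, and let $u_0$ be the length of $\{u\in[0,1]:v(u)>0\}$. For continuous $\psi$ of compact support,*

$$
\operatorname{tr}\psi(\Phi/\sigma)\to(1-u_0)\int_{-2}^2\psi(x)\frac{\sqrt{4-x^2}}{2\pi}\,dx.
$$

Part (i) with $f=1$ gives the eigenvalue distribution. Part (ii) says that no macroscopic region is magnetized. Part (iii) resolves the peak at zero that (i) produces when the curvature dominates.

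**Corollary.** *Assume (4). If $\liminf c_2/c_2^*>1$, every limiting eigenvalue distribution has a gap around zero, with half of the eigenvalues on each side. This is the stripe ($\uparrow\downarrow$) phase. If $\limsup c_2/c_2^*<1$, the eigenvalues of $\Phi/\sigma$ have positive limiting density at zero.*

*Proof.* We have $c_2^*/D\to b+6\tau$. In the first case $a>b+6\tau$, so $v(u)^2\ge v(1)^2>\tau$ for all $u$, and (i) gives the gap. In the second case $a<b+6\tau$. If $\tau>0$, then $v(u)^2<\tau$ near $u=1$, and (i) applies. If $\tau=0$, then $u_0=a/b<1$, and (iii) applies. ∎

## III. Condensate and fluctuations

Let $\gamma_\mu$ be the Gaussian law with weight $\exp[-\operatorname{Tr}\xi(\mathcal K+\mu)\xi]$. For $\xi\sim\gamma_\mu$, define the linear map

$$
\eta(B)=\mathbb E_\xi\,\xi B\xi .
$$

The planar tadpole is $\eta(1)$, and the non-planar one is $\operatorname{tr}\phi\,\eta(\phi)$. Appendix A shows that, uniformly for $1\le\mu\le N$,

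$$
\|\eta(1)\|\le\tfrac14\log(N/\mu)+O(1).\tag{9}
$$

In the three lemmas below, $\mu\to\infty$ and $\log(N/\mu)\sim4\sigma^2$. We will use $\mu=D$ and $\mu=D\sigma^2$.

**Lemma 1.** *For any matrices $B$ and slow $F$:*

*(a) $\|\eta(1)-\sigma^2\|_2=o(\sigma^2)$.*

*(b) $\|\eta(B)\|_1\le\|\eta(1)\|\,\|B\|_1$ and $\|\eta(B)\|_2^2\le\|\eta(1)\|\,\mathbb E\operatorname{tr}B^\dagger\eta(B)$. In particular, the non-planar tadpole is non-negative.*

*(c) $\|\xi\|_8=O(\sigma)$ and $\mathbb E\operatorname{tr}\xi^4=(2+o(1))\sigma^4$.*

*(d) $\|[F,\xi]\|_2=o(\sigma)$ and $\|\eta(BF)-\eta(B)F\|_1\le o(\sigma^2)\|B\|_2$.*

**Lemma 2.** *There is a hermitian $J$ with $J^2=1$, $\operatorname{tr}J\mathcal KJ=O(1)$ and $\|\eta(J)\|_2=o(\sigma^2)$.*

**Lemma 3.** *Let $s$ be any scale with $\sigma^2/s^2\to\tau<\infty$, and let $v\ge0$ be continuous on $[0,1]$. Let $\phi$ be hermitian and independent of $\xi$, with*

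$$
\|\phi\|_4=O(s),\qquad\|\phi^2-s^2v(\hat u)^2\|_{4/3}=o(s^2),\qquad\|\eta(\phi)\|_2=o(s\sigma^2).
$$

*Then statements (i) and (ii) hold with $\phi+\xi$ in place of $\Phi$.*

We will bring the interacting field into the form required by Lemma 3, by matching upper and lower bounds on its free energy.

### A. Variational form

Introduce non-negative diagonal matrices $h$ and $p$ through

$$
V=-c_rR-c_2-1+4c_4\sigma^2=h-2c_4p^2,\qquad hp=0.\tag{10}
$$

In operator norm, $V/D=b\hat u-a+4\tau+o(1)$ and $p/s=v(\hat u)+o(1)$. Up to a constant,

$$
S_N=\operatorname{Tr}\Phi(\mathcal K+1)\Phi+NW,\qquad W=\operatorname{tr}h\Phi^2+c_4\operatorname{tr}(\Phi^2-p^2-2\sigma^2)^2\ge0.\tag{11}
$$

Let $H(\cdot|\cdot)$ denote relative entropy, and let $H$ be that of the law of $\Phi$ with respect to $\gamma_1$. The Gibbs variational principle states that, for every law $\nu$,

$$
\mathbb EW+H/N\le\mathbb E_\nu W+H(\nu|\gamma_1)/N.\tag{12}
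$$

Put $T(\phi)=\{\phi,\xi\}+\xi^2-2\sigma^2$, so that

$$
(\phi+\xi)^2-p^2-2\sigma^2=(\phi^2-p^2)+T(\phi).
$$

If $\phi$ is independent of $\xi$ and $\|\phi\|_4=O(s)$, Lemma 1(a, c) gives

$$
\begin{aligned}
\|T(\phi)\|_2^2&=2\sigma^2\,\mathbb E\operatorname{tr}\phi^2+2\,\mathbb E\operatorname{tr}\phi\,\eta(\phi)+2\sigma^4+o(s^2\sigma^2),\\
\mathbb E\operatorname{tr}(\phi^2-p^2)T(\phi)&=-\sigma^2\,\mathbb E\operatorname{tr}(\phi^2-p^2)+o(s^2\sigma^2).
\end{aligned}\tag{13}
$$

Consequently,

$$
\mathbb EW(\phi+\xi)=W_*+\mathbb E\operatorname{tr}h\phi^2+c_4\|\phi^2-p^2\|_2^2+2c_4\,\mathbb E\operatorname{tr}\phi\,\eta(\phi)+o(D\sigma^2),\tag{14}
$$

where $W_*=\sigma^2\operatorname{tr}|V|+2c_4\sigma^4=O(D\sigma^2)$.

### B. Upper bound

Take $\mu=D$. Let $\nu$ be the law of $\phi_0+\xi$, where $\phi_0=\frac12\{p,J\}$ and $J$ comes from Lemma 2. Since $R$ is quadratic in $X$ and $Y$,

$$
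\|[V,J]\|_2=O(c_r\sqrt N)=O(D/\sqrt N).
$$

We estimate the three $\phi$-dependent terms of (14) in turn.

First, $h^{1/2}\phi_0=\frac12h^{1/2}Jp$ and $2c_4h_np_k^2\le(V_n-V_k)^2$. Hence $\operatorname{tr}h\phi_0^2\le\|[V,J]\|_2^2/c_4=o(D)$.

Second, with $q=JpJ$,

$$
\phi_0^2=\tfrac14(p+q)^2=p^2+\tfrac12(q^2-p^2)-\tfrac14(p-q)^2.
$$

In a unit eigenvector of $p-q$ with eigenvalue $\lambda$, we have $|\langle p^2-q^2\rangle|=|\lambda|\langle p+q\rangle\ge\lambda^2$. Thus $\|(p-q)^2\|_2\le\|p^2-q^2\|_2$, and

$$
\|\phi_0^2-p^2\|_2\le\|[p^2,J]\|_2\le\frac{\|[V,J]\|_2}{2c_4}=O(s^2/\sqrt N)=o(s).
$$

Third, $\eta(\phi_0)$ is the hermitian part of $\eta(Jp)$, and $p/s$ is slow. Lemmas 1(d) and 2 give $\|\eta(\phi_0)\|_1=o(s\sigma^2)$. As $\|\phi_0\|=O(s)$, we get $\operatorname{tr}\phi_0\eta(\phi_0)=o(s^2\sigma^2)$.

It remains to bound the entropy. Writing $\eta_m$ for the map associated with $\gamma_m$, the formula for two Gaussian laws reads

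$$
\frac{H(\nu|\gamma_1)}N=\operatorname{tr}\phi_0(\mathcal K+1)\phi_0+\int_1^Ddm\,\operatorname{tr}\left[\eta_m(1)-\eta_D(1)\right].\tag{15}
$$

By (9) and Lemma 1(a), the integrand is at most $\frac14\log(D/m)+o(\sigma^2)$. The integral is therefore $o(D\sigma^2)$. Moreover,

$$
\operatorname{tr}p\mathcal Kp=\frac2N\sum_nn\,(p_n-p_{n-1})^2\le2\sum_n|p_n^2-p_{n-1}^2|=O(s^2).\tag{16}
$$

The Leibniz rule then bounds the first term of (15) by $O(s^2)=O(D)$. Altogether, (12) yields

$$
\mathbb EW+H/N\le W_*+o(D\sigma^2).\tag{17}
$$

Both terms on the left are non-negative, so

$$
H=O(ND\sigma^2),\quad\|h^{1/2}\Phi\|_2^2=O(D\sigma^2),\quad\|\Phi^2-p^2-2\sigma^2\|_2=O(s\sigma),\quad\|\Phi\|_4=O(s).\tag{18}
$$

### C. Lower bound

Now take $\mu=D\sigma^2$. A field with law $\gamma_1$ is a sum $\chi+\xi'$ of independent Gaussian fields, with $\xi'\sim\gamma_\mu$. Weight their joint law by $e^{-NW(\chi+\xi')}$ and normalize. Then $\Phi=\chi+\xi'$ is the interacting field. By the chain rule for entropy, the conditional law of $\xi'$ given $\chi$ has mean relative entropy at most $H$ with respect to $\gamma_\mu$.

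Talagrand's inequality [17] applies to a Gaussian law with covariance at most $\kappa$. It states that any law of relative entropy $H'$ can be coupled to it with mean squared distance at most $2\kappa H'$. We use it conditionally on $\chi$, with $\kappa=1/(2\mu)$. This produces $\xi\sim\gamma_\mu$, independent of $\chi$, such that

$$
\|\xi'-\xi\|_2^2\le H/(N\mu)=O(1).
$$

Define

$$
\zeta=\Phi-\xi,\qquad\phi=\mathbb E[\Phi|\chi]=\mathbb E[\zeta|\chi].
$$

The matrix $\phi$ is independent of $\xi$. Conditional expectation is the best $L^2$ approximation and contracts $L^4$, so

$$
\|\zeta-\phi\|_2\le\|\zeta-\chi\|_2=O(1),\qquad\|\zeta\|_4+\|\phi\|_4=O(s).\tag{19}
$$

Hölder's inequality and (18) then give

$$
\|\zeta-\phi\|_3=o(s),\qquad\|\zeta^2-\phi^2\|_{4/3}=O(s),\qquad\|\zeta^2-p^2\|_2=O(s\sigma).\tag{20}
$$

Let $\bar\phi$ be $\phi$ with its eigenvalues clipped at $\pm s\sqrt\sigma$. By (19), $\|\phi-\bar\phi\|_3=o(s)$. Since $\|\xi\|_6=O(\sigma)$, the matrices $T(\zeta)$, $T(\phi)$ and $T(\bar\phi)$ agree up to $o(s\sigma)$ in $L^2$. Also $\|T(\bar\phi)\|_4=O(s\sigma^{3/2})$. Using the last two bounds in (20),

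$$
\begin{aligned}
\mathbb E\operatorname{tr}(\zeta^2-p^2)T(\zeta)&=\mathbb E\operatorname{tr}(\zeta^2-p^2)T(\bar\phi)+o(s^2\sigma^2)\\
&=\mathbb E\operatorname{tr}(\phi^2-p^2)T(\bar\phi)+o(s^2\sigma^2).
\end{aligned}
$$

The last expectation equals the second line of (13), because the term linear in $\xi$ averages to zero. By (18) and (19), we may also replace $\Phi$ by $\phi+\xi$ in $\mathbb E\operatorname{tr}h\Phi^2$, at a cost $O(D\sigma)$. Hence the interacting field satisfies

$$
\mathbb EW=W_*+\mathbb E\operatorname{tr}h\phi^2+c_4\|\zeta^2-p^2\|_2^2+2c_4\,\mathbb E\operatorname{tr}\phi\,\eta(\phi)+o(D\sigma^2).
$$

The three middle terms are non-negative, so (17) forces each to be $o(D\sigma^2)$. With Lemma 1(b), this means

$$
\mathbb E\operatorname{tr}h\phi^2=o(D\sigma^2),\qquad\|\zeta^2-p^2\|_2=o(s\sigma),\qquad\|\eta(\phi)\|_2=o(s\sigma^2).\tag{21}
$$

### D. Proof of the theorem

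By (19)–(21), $\phi$ meets the hypotheses of Lemma 3. Since $\|\Phi-\phi-\xi\|_2=O(1)$, the resolvent identity transfers (i) from $\phi+\xi$ to $\Phi$. The same bound transfers (ii).

For (iii), let $f\ge0$ be continuous with support in $\{u:bu>a\}$. Then $f(\hat u)^2\le\mathrm{const}\cdot h/D$ for large $N$. From (19), (21) and Lemma 1(d),

$$
\|f(\hat u)\Phi-\xi f(\hat u)\|_2=o(\sigma).
$$

The resolvents $G_\Phi$ and $G_\xi$ of $\Phi/\sigma$ and $\xi/\sigma$ therefore satisfy

$$
f(\hat u)G_\Phi-G_\xi f(\hat u)=\sigma^{-1}G_\xi\left(f(\hat u)\Phi-\xi f(\hat u)\right)G_\Phi\to0\quad\text{in }L^2 .
$$

Lemma 3, with $\phi=0$, $v=0$ and $s=\sigma$, shows that $\operatorname{tr}f(\hat u)\psi(\Phi/\sigma)$ tends to $\int f$ times the semicircle average of $\psi$.

If instead $f$ is supported in $\{u:bu<a\}$, the limit is zero by (i), because $\sigma=o(s)$. Since $a+b=1$, these two sets miss at most one point of $[0,1]$. A partition of unity completes the proof. ∎

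## IV. $R$-off transition line

Set $c_r=0$ and $c_2=x\,c_4L$, with $x$ fixed. Then $\sigma^2\sim L/4$, and the eigenvalues of $\Phi/\sigma$ follow $\rho_{v,1}$ with $v^2=2(x-1)_+$.

| Range | Condensate | Support | Density at zero |
|---|---|---|---|
| $x\le1$ | absent | one cut (semicircle) | $1/\pi$ |
| $1<x<3/2$ | both signs | one cut | $\sqrt{3-2x}/\pi$ |
| $x>3/2$ | both signs | two cuts | $0$ |

The coefficient $3/2$ has two sources. A mass parameter $4c_4\sigma^2$ cancels the planar tadpole. A further $2c_4\sigma^2$ makes the condensate large enough to split the spectrum.

At any fixed $c_2\ge0$ and $c_4>0$, the ratio $c_2/(c_4L)$ tends to zero and the limit is a semicircle. The stripe phase thus leaves every such point as $N$ grows, contrary to the conclusion of [5].

The transition line was extrapolated there as $c_2=7.1(8)\,c_4$, from $24\le N\le50$. We find that its slope diverges as $\frac32\log(N/c_4)$. At $c_4=1/2$, for example, this expression only runs from $5.8$ to $6.9$ over those sizes, so the growth is easy to miss. This comparison is only indicative, since we do not control subleading terms.

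The kinetic term is essential here. Without it, (1) gives $c_2=2\sqrt{Nc_4}$, which has a different order of magnitude.

## V. $R$-on shift and renormalization

The GW prescription [3], in the parameters of [5], is

$$
\frac{1-\Omega^2}{1+\Omega^2}=\sqrt{1-\frac1{(1+\log(\Lambda/\Lambda_R))^2}},\qquad c_r=\frac{\Omega^2/8}{1-\Omega^2/2},\qquad\Lambda\propto\sqrt N.
$$

It gives $\Omega\sim1/\log N$ and $c_r\sim1/(8\log^2N)$. At fixed $c_4$, the corollary places the onset of the stripe phase at

$$
c_2^*\sim\frac{2N}{\log^2N}.\tag{22}
$$

Here $\tau=0$, and the theorem distinguishes three regimes.

- For $c_2=o(c_2^*)$, the eigenvalue distribution is a semicircle of variance $\sigma^2\sim\frac12\log\log N$. This includes the bare masses $c_2=O(\log N)$ needed for renormalization.
- For $c_2\sim u_0c_2^*$ with $0<u_0<1$, a central disc with a fraction $u_0$ of the area carries a condensate, and the outer ring is disordered. This describes the transitional region noticed in Appendix B of [5]. The condensate takes both signs equally often.
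- For $\liminf c_2/c_2^*>1$, the condensate fills the space and the distribution is gapped.

The contrast between the two models is therefore one of rates. Without curvature, the condensation threshold $c_4\log N$ coincides at leading order with the planar mass counterterm. Exceeding it by any fixed factor produces a condensate everywhere. With the attenuated curvature, every multiple of $\log N$ leaves the distribution semicircular.

Part of the result extends to fixed $c_r>0$, with the other conditions in (4) unchanged. Set $\sigma=0$ in (10) and (11), and use the trial field $p+\xi$ with $\xi\sim\gamma_N$. By (9) and the Khintchine inequality of Appendix A, $\|\xi\|_4=O(1)$. Equations (12), (16) and the analogue of (15) then give $\mathbb EW=O(D)$, so $\|\Phi^2-p^2\|_2=O(s)=o(s^2)$. By the Hoffman-Wielandt inequality, the eigenvalues of $\Phi^2/s^2$ are asymptotically distributed as $(a-bu)_+/2$ with uniform $u$. On this scale the gap opens at $c_2\sim16Nc_r$. The argument does not determine the signs of the eigenvalues.

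## VI. Concluding remarks

We have found the limiting eigenvalue distribution of the full GW matrix model throughout the window (4), and with it the boundary (2) of the stripe phase. This proves the $R$-on recession proposed in [5] and corrects the $R$-off picture. The uniformly ordered phase does not occur in this window. Any triple point that persists at large $N$ must therefore lie outside it, which agrees with the trend $c_4(T)\to0$ measured in the $R$-off case [5].

The results are of leading order, and convergence may be very slow. When one term of (2) dominates, the other falls within the error. A gap refers to the limiting distribution and may contain $o(N)$ eigenvalues. Likewise, we do not exclude a condensate on a vanishing fraction of the space, so the theorem does not by itself establish renormalizability. The regimes $c_4\to0$ and $c_4\propto N$ are not covered.

## Appendix A: Free field estimates

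Write $(B,B')=\operatorname{Tr}B^\dagger B'$, with norm $\|\cdot\|_{\rm HS}$. The covariance of $\gamma_\mu$ is $C=\frac12(\mathcal K+\mu)^{-1}\le\kappa$, where $\kappa=1/(2\mu)$.

**Proof of (9).** The operator $\mathcal K$ preserves each diagonal of a matrix. Hence $\eta(1)$ is diagonal, with entries $\frac12\sum_m\Gamma_{nm}$, where $\Gamma_{nm}=\Gamma_{mn}$ is the expectation of $(\mathcal K+\mu)^{-1}$ in $|n\rangle\langle m|$.

For $B=\sum_{j=0}^kf_j|j\rangle\langle j+\ell|$, with $k=N-1-\ell$, direct computation gives

$$
Q:=(B,\mathcal KB)=\ell|f_0|^2+\mathbf 1_{\ell>0}(N-\ell)|f_k|^2+\sum_{j=1}^k\left(|x_j|^2+|y_j|^2\right),
$$

$$
x_j=\sqrt j\,f_j-\sqrt{j+\ell}\,f_{j-1},\qquad y_j=\sqrt{j+\ell}\,f_j-\sqrt j\,f_{j-1}.
$$

We have $\Gamma_{j,j+\ell}=\sup_f|f_j|^2/(Q+\mu|f|^2)\le1/\mu$, and we need two further bounds.

Since $|y_j|^2-|x_j|^2=\ell(|f_j|^2-|f_{j-1}|^2)$, telescoping from both ends gives $Q\ge\min(2\ell,N)|f_j|^2$. Thus

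$$
\Gamma_{j,j+\ell}\le\frac1{2\ell}+\frac1N\qquad(\ell\ge1).\tag{A1}
$$

Next, $|x_i|^2+|y_i|^2\ge2i|f_i-f_{i-1}|^2$. For $j\ge1$, take the $r=\lceil\frac12\sqrt{j/\mu}\,\rceil$ consecutive indices ending at $j$. All exceed $j/2$, and one of them has $|f_i|^2\le|f|^2/r$. Cauchy-Schwarz gives $|f_j|^2\le2|f|^2/r+2(r-1)Q/j$, so

$$
\Gamma_{j,j+\ell}\le4/\sqrt{\mu j}.\tag{A2}
$$

If $n\ge4\mu$, the terms with $|m-n|\le\sqrt{\mu n}$ contribute $O(1)$ to $\sum_m\Gamma_{nm}$, by (A2). By (A1), the others contribute at most

$$
\tfrac12\log\frac n{\sqrt{\mu n}}+\tfrac12\log\frac N{\sqrt{\mu n}}+O(1)=\tfrac12\log\frac N\mu+O(1).
$$

If $n<4\mu$, use $1/\mu$ for $|m-n|\le4\mu$ and (A1) for the rest. This gives the same bound.

**Proof of Lemma 1(a).** The truncated coherent states

$$
|\alpha\rangle=e^{-|\alpha|^2/2}\sum_{n<N}\frac{\alpha^n}{\sqrt{n!}}|n\rangle
$$

resolve the identity with the measure $d\alpha=d^2\alpha/\pi$. The string states $B_{\alpha\beta}=|\alpha\rangle\langle\beta|$ therefore resolve the identity on matrices.

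Tile the plane with squares of side $\mu^{1/4}$. Let $\Delta$ be the union of the squares contained in $|\alpha|\le\sqrt N-N^{1/4}$. For $\alpha\in\Delta$, the Poisson tail bound shows that truncation changes $|\alpha\rangle$, $X|\alpha\rangle$ and $Y|\alpha\rangle$ by $O(e^{-c\sqrt N})$, with $c>0$. On $\Delta^2$, the normalized expectation of $\mathcal K$ in $B_{\alpha\beta}$ is thus $2|\alpha-\beta|^2+2+o(1)$.

Put

$$
t(\alpha,\beta)=\frac{\mathbf 1_{\alpha,\beta\in\Delta}}{4|\alpha-\beta|^2+2\mu+6}.
$$

Jensen's inequality gives $(B_{\alpha\beta},C^{1/2}B_{\alpha\beta})\ge\sqrt t\,\|B_{\alpha\beta}\|_{\rm HS}^2$. The trace of $C$ is $N\operatorname{tr}\eta(1)$, so

$$
0\le\iint\|(C^{1/2}-\sqrt t\,)B_{\alpha\beta}\|_{\rm HS}^2\,d\alpha\,d\beta\le N\operatorname{tr}\eta(1)-\iint t\,\|B_{\alpha\beta}\|_{\rm HS}^2\,d\alpha\,d\beta.\tag{A3}
$$

For fixed $\delta>0$ and $|\alpha|\le(1-\delta)\sqrt N$, we have $\int t\,d\beta=\frac14\log(N/\mu)+O_\delta(1)$. The last integral in (A3) is therefore at least $(1-o(1))N\sigma^2$. Together with (9), this shows that $\operatorname{tr}\eta(1)\sim\sigma^2$ and that both expressions in (A3) are $o(N\sigma^2)$. Now (a) follows from $\operatorname{tr}\eta(1)^2\le\|\eta(1)\|\operatorname{tr}\eta(1)$.

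**Proof of Lemma 1(b).** The map $e^{-\theta[X,[X,\cdot]]}$ is a Gaussian average of conjugations by $e^{i\lambda X}$, and likewise for $Y$. By the Trotter formula, $e^{-\theta\mathcal K}$ is an average of unitary conjugations. Integrating against $\frac12e^{-\mu\theta}d\theta$ gives

$$
C(B)=\kappa\int UBU^\dagger\,d\omega(U)
$$

for a probability measure $\omega$ on the unitary group. Thus $\mathbb E\,\xi_{ij}\xi_{kl}=\kappa\int U_{il}\overline{U_{jk}}\,d\omega$, and

$$
\operatorname{tr}B^\dagger\eta(B)=\frac\kappa N\int|\operatorname{Tr}U^\dagger B|^2\,d\omega(U)\ge0.\tag{A4}
$$

For fixed $B$, both $\|\xi B\|_2$ and $\|B\xi\|_2$ are at most $\|\eta(1)\|^{1/2}\|B\|_2$. By Cauchy-Schwarz, $\eta$ has norm at most $\|\eta(1)\|$ on $L^2$. With (A4), this proves the second inequality. The first follows by factoring $B=B_1B_2$ with $\|B_1\|_2\|B_2\|_2=\|B\|_1$.

**Proof of Lemma 1(c).** The non-commutative Khintchine inequality [18] states that $\mathbb E\operatorname{tr}\xi^{2k}\le(2k-1)!!\operatorname{tr}\eta(1)^k$. This gives the first claim. Wick's theorem gives

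$$
\mathbb E\operatorname{tr}\xi^4=2\operatorname{tr}\eta(1)^2+\mathbb E\operatorname{tr}\xi\,\eta(\xi).
$$

Since $\mathbb E|\operatorname{Tr}U^\dagger\xi|^2\le\kappa N$, the last term lies in $[0,\kappa^2]$ by (A4).

**Proof of Lemma 1(d).** We have $\|[X,\xi]\|_2^2+\|[Y,\xi]\|_2^2=\mathbb E\operatorname{tr}\xi\mathcal K\xi\le N/2$. Hence $\|[F,\xi]\|_2=O(1)$ for fixed polynomials in $X/\sqrt N$ and $Y/\sqrt N$. Approximation gives $o(\sigma)$ for slow $F$. Finally, apply Cauchy-Schwarz to $\eta(BF)-\eta(B)F=\mathbb E_\xi\,\xi B[F,\xi]$. ∎

## Appendix B: Soliton lattice

We prove Lemma 2. Let $\alpha_k$ be the points of $\sqrt{2\pi}\,(\mathbb Z+i\mathbb Z)$ in $\Delta$. Let $P$ project onto the span of the $|\alpha_k\rangle$, and put $J=1-2P$. The lattice has one point for every two states.

The off-diagonal absolute row sums of the Gram matrix are at most

$$
\Big(\sum_{j\in\mathbb Z}e^{-\pi j^2}\Big)^2-1+o(1)<0.2 .
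$$

The Gram matrix is therefore bounded below by $1/2$, and

$$
\|[X,P]\|_{\rm HS}^2=2\|(1-P)XP\|_{\rm HS}^2\le4\sum_k\big|(X-\sqrt2\operatorname{Re}\alpha_k)|\alpha_k\rangle\big|^2=O(N).
$$

The same holds for $Y$, so $\operatorname{tr}J\mathcal KJ=O(1)$.

For a square $\Box\subset\Delta$ of the tiling, let $E_\Box=\int_\Box|\beta\rangle\langle\beta|\,d\beta$. Since $0\le E_\Box\le1$, the Gaussian decay of overlaps gives

$$
\big|(E_\Box-\mathbf 1_\Box(\alpha_k))|\alpha_k\rangle\big|^2\le e^{-\operatorname{dist}(\alpha_k,\partial\Box)^2}+O(e^{-c\sqrt N}).
$$

Write $P=\sum_k|\alpha_k\rangle\langle\tilde\alpha_k|$, where the dual vectors have norm at most $\sqrt2$. It follows that $\operatorname{Tr}E_\Box P$ counts the lattice points in $\Box$, up to an error of the order of the perimeter. Hence

$$
\operatorname{Tr}E_\Box J=\frac{\sqrt\mu}\pi-2\cdot\frac{\sqrt\mu}{2\pi}+O(\mu^{1/4})=O(\mu^{1/4}).\tag{B1}
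$$

Now $\operatorname{Tr}J\eta(J)=\iint(C^{1/2}B_{\alpha\beta},\,J(C^{1/2}B_{\alpha\beta})J)\,d\alpha\,d\beta$. Since (A3) is $o(N\sigma^2)$, Cauchy-Schwarz lets us replace $C^{1/2}$ by $\sqrt t$:

$$
\operatorname{Tr}J\eta(J)=\iint t(\alpha,\beta)\langle\alpha|J|\alpha\rangle\langle\beta|J|\beta\rangle\,d\alpha\,d\beta+o(N\sigma^2).
$$

On each square, $t(\alpha,\cdot)$ is constant up to a factor $1+O(\mu^{-1/4})$. By (B1), $\langle\beta|J|\beta\rangle$ has average $O(\mu^{-1/4})$ there. The integral is therefore $O(\mu^{-1/4}N\sigma^2)$. Thus $\operatorname{tr}J\eta(J)=o(\sigma^2)$, and Lemma 1(b) finishes the proof. ∎

## Appendix C: Eigenvalue distribution

We prove Lemma 3. For slow $F$, Lemma 1(a, d) gives

$$
\sigma^2\operatorname{tr}\phi F\simeq\operatorname{tr}\eta(1)\phi F=\operatorname{tr}\eta(\phi F)\simeq\operatorname{tr}\eta(\phi)F\simeq0,\tag{C1}
$$

with errors $o(s\sigma^2)$ in absolute mean. Also $\mathbb E|\operatorname{tr}F\xi|^2=O(1/N)$. This proves (ii).

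Now divide $\phi$ and $\xi$ by $s$, and $\eta$ and $\kappa$ by $s^2$. Fix $z$ with $y=\operatorname{Im}z>\sqrt{\tau+1}$. Put $\mathcal G=(z-\phi-\xi)^{-1}$ and $G=\mathbb E_\xi\mathcal G$. Gaussian integration by parts gives

$$
(z-\phi-\eta(G))\,G=1+\mathcal E,\qquad\mathcal E=\mathbb E_\xi\,\eta(\mathcal G-G)(\mathcal G-G).\tag{C2}
$$

The Gaussian Poincaré inequality gives

$$
\operatorname{Var}_\xi\operatorname{Tr}B\mathcal G\le\kappa\,y^{-4}\|B\|_{\rm HS}^2.\tag{C3}
$$

Inserting $B=U^\dagger$ and using (A4) and Lemma 1(b), we find $\|\eta(\mathcal G-G)\|_2=O(\kappa)$. Hence $\|\mathcal E\|_1\to0$.

Let $\hat v=v(\hat u)$, and let $\hat g$ and $\hat w$ be the functions in (7) evaluated at $\hat v$. Put $\hat d=(\hat w^2-\hat v^2)^{-1}$ and $G_0=(\hat w-\phi)^{-1}$. Since $\operatorname{Im}\hat w\ge y$, we have $\|G_0\|\le1/y$ and $\|\hat d\|\le1/y^2$. The matrices $\hat g$ and $\hat d$ are slow. In what follows, $o(1)$ refers to $\|\cdot\|_1$.

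By Hölder's inequality, $[\hat v^2,\phi]=[\hat v^2-\phi^2,\phi]=o(1)$. As $\hat w$ is a continuous function of $\hat v^2$, polynomial approximation gives $[\hat w,\phi]=o(1)$. Therefore $(\hat w-\phi)(\hat w+\phi)\hat d=1+o(1)$, and

$$
G_0=\hat g+\phi\,\hat d+o(1).\tag{C4}
$$

Lemma 1 and the hypothesis on $\eta(\phi)$ then yield

$$
\eta(G_0)=\eta(1)\hat g+\eta(\phi)\hat d+o(1)=\tau\hat g+o(1).
$$

Equation (C2) can be rewritten as $G-G_0=G_0\mathcal E+G_0(\eta(G)-\tau\hat g)G$. Thus

$$
\|G-G_0\|_1\le y^{-2}\|\eta(1)\|\,\|G-G_0\|_1+o(1).
$$

The coefficient tends to $\tau/y^2<1$, so $\|G-G_0\|_1\to0$. Combining this with (C1), (C3) and (C4), we obtain

$$
\operatorname{tr}f(\hat u)\,\mathcal G\to\int_0^1du\,f(u)\int\frac{d\rho_{v(u),\tau}(x)}{z-x}
$$

in probability. For $f\ge0$, both sides are Stieltjes transforms of positive measures, and the total masses converge. Convergence on a half-plane therefore implies weak convergence, and (i) follows by linearity in $f$. ∎
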